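\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\sU{\mathscr{U}}
\newcommand\fU{\mathfrak{U}}
\newcommand\Sch{\mathsf{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Weyl}{Weyl}

\begin{document}

\title[Abundant systems and affine hypersurfaces]{A short proof of the correspondence between abundant superintegrable systems and affine hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
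Cort\'es and Vollmer showed that abundant manifolds, the geometric structures behind abundant second-order conformally superintegrable systems, correspond to a class of relative affine hypersurface normalisations in $\R^{n+1}$.

We give a short proof of this theorem. One half of the Gauss equation says that a certain polynomial $1$-form on each tangent space is closed. For $n\geq3$ and in the standard scale, the equations of an abundant manifold supply an explicit primitive, and both directions of the correspondence follow from this identity. We also prove the compatibility with conformal rescalings and the case $n=2$. The metric may have any signature.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is a short, self-contained proof of a theorem of Cort\'es and Vollmer~\cite{CV} which identifies two kinds of objects: abundant manifolds, which come from Hamiltonian mechanics, and certain normalisations of affine hypersurfaces. We first recall the setting and describe the argument. The definitions follow in Sections~\ref{sec:prelim} and~\ref{sec:main}.

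A relative normalisation of a non-degenerate hypersurface $f:M\to\R^{n+1}$ is a transversal field $\xi$ whose derivative is tangential. It induces a metric $g$, a symmetric cubic $C$ and a Weingarten tensor $A$ on $M$. By a theorem going back to Radon, such data come from a hypersurface exactly when they satisfy the equations of Gauss and Codazzi, see~\cite{DNV,NS,SSV}.

A superintegrable system is a Hamiltonian system with more independent integrals than degrees of freedom. Kress, Sch\"obel and Vollmer~\cite{KSV1,KSV2,KSV3} encoded the abundant second-order conformally superintegrable systems in a conformally flat metric $g$, a trace-free symmetric cubic $S$ and a function $t$, subject to a non-linear system of differential equations. A solution $(M,g,S,t)$ is called an abundant manifold. For systems on spaces of constant curvature there are also descriptions by flat connections, Hessian metrics and Frobenius structures~\cite{KSV1,AV,V2}.
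\medskip

The main result of~\cite{CV} is that $g$ and the cubic
\[
 C(x,x,x)=U(x,x,x)+3u(x)g(x,x)\,,\qquad U=\tfrac13S\,,\quad u=\tfrac13dt\,,
\]
are induced by a relative normalisation, together with a description of the normalisations that occur. The proof given there for $n\geq3$, which is the only one we know of, defines $A$ through the divergence of $C$ and splits the Gauss equation into five tensor equations. It compares these with the traces and symmetry components of an expanded formula for $\nabla^gS$, once for each direction.

Our argument runs as follows. A conformal rescaling makes $u$ vanish on both sides of the correspondence. The skew-adjoint half of the Gauss equation then gives $A$ as a quadratic expression in $U$. We read the self-adjoint half as the statement that
\[
 \nabla^gU+\tfrac34A\,\partial g
\]
is a closed $1$-form on each tangent space. Here symmetric tensors are regarded as polynomials, and $\partial$ is the exterior derivative of the tangent space. On an abundant manifold $\nabla^gU$ equals a prescribed quadratic expression $F_\circ$ in $U$, and the product rule shows that $F_\circ+\frac34A\,\partial g$ is exact. So this half of the Gauss equation says just that the defect $\nabla^gU-F_\circ$ is totally symmetric. The defect is trace-free, and an abundant hypersurface is required to make its symmetric trace-free part vanish. This gives both directions at once. We never compute the divergence of $U$ or decompose $\nabla^gU$ into irreducible parts.
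\smallskip

The statements, including the formula for $C$, are due to Cort\'es and Vollmer. The scale $u=0$ was introduced in~\cite{KSV2}, where the conformal invariance of the equations of an abundant manifold is shown; see also~\cite{V1}. In~\cite{CV} this scale is identified with the Blaschke normalisation and is used to prove the case $n=2$. We borrow that reduction and apply it in all dimensions. The two halves of the Gauss equation, harmonic polynomials and null frames are classical tools. Our contribution is the exactness identity~\eqref{eq:key} and its use in Proposition~\ref{prop:key}. No result of the papers on superintegrability is assumed. Beyond elementary tensor calculus we use only the conformal transformation laws of the connection and the curvature, and the Weyl--Schouten theorem.
\medskip

Section~\ref{sec:prelim} collects the classical hypersurface theory, with proofs. Section~\ref{sec:main} proves the correspondence for $n\geq3$ (Theorems~\ref{thm:1} and~\ref{thm:2}). Section~\ref{sec:conf} deduces its compatibility with conformal rescalings (Theorem~\ref{thm:conf}), and Section~\ref{sec:2D} treats surfaces (Theorem~\ref{thm:2D}). The theorems carry the same numbers as in~\cite{CV}.

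\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ is a connected oriented manifold of dimension $n\geq2$, and metrics have arbitrary signature.
\smallskip

\noindent\textbf{Notation.}
A hat raises an index. We use $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\Ric(Y,Z)=\tr R(\cdot,Y)Z$. For a symmetric $2$-tensor $B$ and a symmetric cubic $C$ we put
\begin{gather*}
 (X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y\,,\qquad (B\wedge g)(X,Y)=\hat BX\wedge Y+X\wedge\hat BY\,,\\
 C_X=\hat C(X,\cdot)\,,\qquad [C,C](X,Y)=[C_X,C_Y]\,.
\end{gather*}
Both $B\wedge g$ and $[C,C]$ are algebraic curvature tensors. For $n\geq3$, an algebraic curvature tensor $R$ decomposes uniquely as $R=\Weyl R+B\wedge g$ with $\Weyl R$ trace-free, and $B=\frac1{n-2}\bigl(\Ric-\frac{\Scal}{2(n-1)}g\bigr)$ is its Schouten tensor. We write $\Sch^g$ for that of $R^g$.

If $g'=e^{2\psi}g$, then
\begin{align}
 \nabla^{g'}_XY&=\nabla^g_XY+d\psi(X)Y+d\psi(Y)X-g(X,Y)\grad\psi\,,\label{eq:LC}\\
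 \Sch^{g'}&=\Sch^g-\nabla^gd\psi+d\psi\otimes d\psi-\tfrac12|d\psi|^2g\qquad(n\geq3)\,.\label{eq:P}
\end{align}
The Weyl--Schouten theorem states that $g$ is conformally flat if and only if $\Weyl R^g=0$ when $n\geq4$, and if and only if the Cotton tensor $(\nabla^g_X\hat\Sch^g)Y-(\nabla^g_Y\hat\Sch^g)X$ vanishes when $n=3$. See~\cite[\S28]{Eis} for these facts.

\subsection{Symmetric tensors as polynomials}

Fix $p\in M$ and let $x$ range over $T_pM$. We identify a symmetric tensor $Q$ with the polynomial $Q(x)=Q(x,\dots,x)$, so that products are symmetrised tensor products. Let $\partial$ and $\Delta$ be the exterior derivative and the Laplacian of the flat space $(T_pM,g_p)$. They act on $x$ only; for example, $\partial g=2g(x,\cdot)$.

Trace-free tensors are the harmonic polynomials. The trace-free part $Q_\circ$ is the unique harmonic polynomial congruent to $Q$ modulo $g$. For a linear form $\ell$ we have $\Delta(g\ell)=2(n+2)\ell$, and hence
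\begin{equation}\label{eq:proj}
 Q_\circ=Q-\frac{g\,\Delta Q}{2(n+2)}\qquad\text{if $Q$ is cubic.}
\end{equation}

A $4$-tensor $E$ that is symmetric in its first three arguments is a $1$-form on $T_pM$ with cubic coefficients, $E(x;W)=E(x,x,x,W)$. The main example is $(\nabla^gC)(x;W)=(\nabla^g_WC)(x)$. We let $\Delta$ and $(\cdot)_\circ$ act on the coefficients. Since
\begin{equation}\label{eq:closed}
 (\partial E)(X,Y)=3E(x,x,X,Y)-3E(x,x,Y,X)\,,
\end{equation}
\emph{the $1$-form $E$ is closed if and only if the tensor $E$ is totally symmetric}.

\subsection{Relative affine hypersurface normalisations}\label{sec:relative}

A \emph{relative normalisation} consists of an immersion $f:M\to\R^{n+1}$ and a transversal field $\xi$ such that the flat connection of $\R^{n+1}$ decomposes as
\begin{equation}\label{eq:structure}
 \bar\nabla_XY=\nabla_XY+g(X,Y)\xi\,,\qquad\bar\nabla_X\xi=-\hat AX\,,
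\end{equation}
with $g$ non-degenerate. Here $f_*$ is omitted. The transversal components of $\bar R=0$ say that $\nabla g$ and $A$ are symmetric. Thus the \emph{cubic} $C=-\frac12\nabla g$ is symmetric, and $\nabla=\nabla^g+\hat C$. We write
\[
 C=U+3ug\,,\qquad U=C_\circ\,,\qquad (n+2)u(X)=\tr C_X\,.
\]
The volume form $\omega=\det(\cdot,\dots,\cdot,\xi)$ is $\nabla$-parallel, whereas the metric volume form satisfies $\nabla_X\omega^g=-(\tr C_X)\omega^g$. Hence $u=\frac1{n+2}\,d\ln|\omega/\omega^g|$ is exact.

The \emph{co-normal} $\Xi$ is defined by $\Xi|_{TM}=0$ and $\Xi(\xi)=1$. It determines $\xi$, because $(\bar\nabla_X\Xi)(\xi)=0$ and $(\bar\nabla_X\Xi)(Y)=-g(X,Y)$. We therefore use $(f,\xi)$ and the co-normalisation $(f,\Xi)$ interchangeably.

By a \emph{triple} $(g,U,u)$ we mean a metric, a trace-free symmetric cubic and an exact $1$-form. In the situation above we say that $(f,\xi)$ \emph{realises} the triple. The \emph{rescaling} of a triple by a function $\psi$ is $(e^{2\psi}g,e^{2\psi}U,u-d\psi)$. Rescaling by a primitive $\varphi$ of $u$ gives the \emph{standard scale} $(g_0,U_0,0)=(e^{2\varphi}g,e^{2\varphi}U,0)$.

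\begin{lem}[cf.\ \cite{SSV}]\label{lem:rescale}
If $(f,\Xi)$ realises a triple, then $(f,e^{2\psi}\Xi)$ realises its rescaling by~$\psi$.
\end{lem}
\begin{proof}
Put $\xi'=e^{-2\psi}(\xi+2\grad\psi)$. Its co-normal is $e^{2\psi}\Xi$, and $\bar\nabla_X\xi'$ is tangential by~\eqref{eq:structure}. Substituting $\xi=e^{2\psi}\xi'-2\grad\psi$ into~\eqref{eq:structure} gives $g'=e^{2\psi}g$ and $\nabla'_XY=\nabla_XY-2g(X,Y)\grad\psi$. Subtracting~\eqref{eq:LC}, we find $C'=e^{2\psi}(C-3g\,d\psi)$.
\end{proof}

\subsection{Existence and uniqueness}

We state the classical fundamental theorem in the form in which it will be used.

\begin{thm}[cf.\ \cite{DNV,NS,SSV}]\label{thm:radon}
Let $M$ be simply connected. A metric $g$ and a symmetric cubic $C$ are induced by a relative normalisation if and only if there is a symmetric $2$-tensor field $A$ such that
\begin{subequations}
\begin{align}
 R^g+[C,C]&=\tfrac12A\wedge g\,,\label{eq:G1}\\
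 \partial\bigl(\nabla^gC+\tfrac34A\,\partial g\bigr)&=0\,,\label{eq:G2}\\
 (\nabla^g_X\hat A)Y-(\nabla^g_Y\hat A)X&=C_Y\hat AX-C_X\hat AY\,.\label{eq:Cod}
\end{align}
\end{subequations}
The normalisation is unique up to affine transformations of $\R^{n+1}$. For $n\geq3$, the third equation follows from the first two.
\end{thm}
\begin{proof}
Put $\nabla=\nabla^g+\hat C$, so that $\nabla g=-2C$. For symmetric $A$, the formulas~\eqref{eq:structure} define a connection on the abstract bundle $TM\oplus\R\xi$. It is flat exactly when the Gauss and Codazzi equations
\[
 R^\nabla(X,Y)Z=g(Y,Z)\hat AX-g(X,Z)\hat AY\,,\qquad(\nabla_X\hat A)Y=(\nabla_Y\hat A)X
\]
hold. In that case a parallel trivialisation turns the inclusion of $TM$ into an $\R^{n+1}$-valued $1$-form. This form is closed because $\nabla$ is torsion-free and $g$ is symmetric, and a primitive $f$ gives the required normalisation. Every normalisation inducing $(g,C)$ arises in this way. Uniqueness follows, since the Gauss equation determines $A$, the trivialisation is unique up to a linear map, and the primitive is unique up to a constant.

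The Codazzi equation is~\eqref{eq:Cod}. In the Gauss equation, insert
\begin{equation}\label{eq:R}
 R^\nabla(X,Y)=R^g(X,Y)+[C_X,C_Y]+(\nabla^g_XC)_Y-(\nabla^g_YC)_X\,.
\end{equation}
The skew-adjoint part is~\eqref{eq:G1}. The self-adjoint part is
\[
 (\nabla^g_XC)(Y,x,x)-(\nabla^g_YC)(X,x,x)=A(X,x)g(Y,x)-A(Y,x)g(X,x)\,,
\]
which is~\eqref{eq:G2} by~\eqref{eq:closed}.

Finally, since $\nabla g$ is symmetric, the Gauss equation and the second Bianchi identity show that the cyclic sum of $g(Z,\cdot)\otimes\bigl((\nabla_X\hat A)Y-(\nabla_Y\hat A)X\bigr)$ over $X,Y,Z$ vanishes. For $n\geq3$ we may take $X,Y,Z$ linearly independent, and the Codazzi equation follows.
\end{proof}

\section{Correspondence between abundant manifolds and abundant hypersurface normalisations}\label{sec:main}

In this section $n\geq3$. For a triple $(g,U,u)$ we set
\begin{align*}
 \sU(X,Y)&=\tr(U_XU_Y)\,,\qquad\fU(x)=g(U_xx,U_xx)\,,\\
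 F(x;W)&=g(U_xU_xx,W)+\tfrac4{n-2}\,\sU(x)\,g(x,W)\,,\\
 L(x;W)&=3U(x,x,W)u(x)+U(x)u(W)-3U(x,x,\hat u)g(x,W)\,.
\end{align*}
The next two definitions are those of~\cite[\S3]{CV}, written in terms of $U$ and $u$. The tensor called $S_1$ there becomes $9(F+L)$ after symmetrisation in its first three arguments.

\begin{defn}\label{def:mfd}
Let $g$ be a conformally flat metric on $M$, $S$ a trace-free symmetric cubic and $t$ a function. Then $(M,g,S,t)$ is an \emph{abundant manifold} if $U=\frac13S$ and $u=\frac13dt$ satisfy
\begin{subequations}
\begin{gather}
 \nabla^gu=\Sch^g+u\otimes u-\frac12|u|^2g+\frac1{n-2}\Bigl(\sU+\frac{(n-6)\,|U|^2}{2(n-1)(n+2)}\,g\Bigr)\,,\label{eq:Du}\\
 \nabla^gU=(F+L)_\circ\,,\label{eq:DU}\\
 \Weyl\,[U,U]=0\,.\label{eq:W}
\end{gather}
\end{subequations}
\end{defn}

\begin{defn}\label{def:hyp}
A relative normalisation realising $(g,U,u)$ is \emph{abundant} if $\Weyl R^g=0$, Equation~\eqref{eq:Du} holds, and
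\begin{equation}\label{eq:H}
 \bigl((\nabla^gU)(x;x)-\fU(x)-4U(x)u(x)\bigr)_\circ=0\,.
\end{equation}
\end{defn}

\begin{rmk}[on the definitions]
Condition~\eqref{eq:W} is the algebraic form of the curvature criterion of~\cite{CV}. It is the form used in the proofs there and in the restatement of the definition in~\cite{V1}; see also Remark~\ref{rmk:literal}. In Definition~\ref{def:hyp} we read the hypothesis ``Weyl flat'' of~\cite{CV} in its weakest sense, in which it is void for $n=3$. If it is read as ``conformally flat'', then Lemma~\ref{lem:cotton} below can be skipped.
\end{rmk}

\begin{thm}[Cort\'es--Vollmer]\label{thm:1}
Let $(M,g,S,t)$ be a simply connected abundant manifold, $n\geq3$. Then $(g,\frac13S,\frac13dt)$ is realised by a relative normalisation in $\R^{n+1}$. This normalisation is abundant, and it is unique up to affine transformations.
\end{thm}

\begin{thm}[Cort\'es--Vollmer]\label{thm:2}
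Let $M$ be simply connected, $n\geq3$, and let $(g,U,u)$ be realised by an abundant normalisation. Then $3u=dt$ for a function $t$, and $(M,g,3U,t)$ is an abundant manifold.
\end{thm}

The two constructions are mutually inverse, up to affine transformations and an additive constant in $t$.

\subsection{Reduction to the standard scale}

\begin{lem}\label{lem:std}
Each condition in Definitions~\ref{def:mfd} and~\ref{def:hyp} holds for a triple $(g,U,u)$ if and only if it holds for its standard scale $(g_0,U_0,0)$.
\end{lem}
\begin{proof}
Realisability is covered by Lemma~\ref{lem:rescale}. The rescaling preserves $\hat U$, $\sU$ and $|U|^2g$, and it multiplies $F$ and $\fU$ by $e^{2\varphi}$. The projections $\Weyl$ and $(\cdot)_\circ$ depend only on the conformal class, as does $\Weyl R^g$. This settles~\eqref{eq:W} and the flatness conditions, and~\eqref{eq:P} settles~\eqref{eq:Du}. From~\eqref{eq:LC} we get
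\begin{equation}\label{eq:L}
 \nabla^{g_0}U_0=e^{2\varphi}(\nabla^gU-L)\,.
\end{equation}
Both covariant derivatives have trace-free coefficients, so $L=L_\circ$, which settles~\eqref{eq:DU}. Finally $L(x;x)\equiv4U(x)u(x)$ modulo $g$, which settles~\eqref{eq:H}.
\end{proof}

\subsection{The Gauss equation in the standard scale}

Let $N$ be the Schouten tensor of $[U,U]$. The following equivalence contains both theorems.

\begin{prop}\label{prop:key}
Let $(g,U,0)$ be a triple that satisfies $\Weyl R^g=0$ and~\eqref{eq:Du}. Then the following are equivalent:
\begin{enumerate}[label=(\roman*)]
 \item Equations~\eqref{eq:DU} and~\eqref{eq:W} hold.
 \item Equation~\eqref{eq:H} holds, and some symmetric $A$ satisfies~\eqref{eq:G1} and~\eqref{eq:G2} with $C=U$.
\end{enumerate}
In this case $A=2(\Sch^g+N)$.
\end{prop}
\begin{proof}
Since $\Weyl R^g=0$, Equation~\eqref{eq:G1} is equivalent to~\eqref{eq:W} together with $A=2(\Sch^g+N)$. We fix this $A$. It remains to show that~\eqref{eq:DU} is equivalent to~\eqref{eq:G2} and~\eqref{eq:H} together.

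The Ricci tensor of $[U,U]$ is $-\sU$, because $U$ is trace-free. By this and~\eqref{eq:Du},
\begin{equation}\label{eq:A}
 N\equiv\Sch^g\equiv\tfrac14A\equiv-\tfrac1{n-2}\,\sU\qquad\text{modulo }g\,.
\end{equation}
On a fixed tangent space we have $F=\frac14\partial\fU+\frac2{n-2}\,\sU\,\partial g$. Using $\Delta(U_xx)=0$ and $\tr\hat\sU=|U|^2$, the product rule gives
\[
 \Delta\fU=8\,\sU\,,\qquad\Delta(\sU\,\partial g)=4\,\partial\sU+2|U|^2\partial g\,.
\]
Hence $\Delta F=\frac{2(n+2)}{n-2}\,\partial\sU+\frac{4|U|^2}{n-2}\,\partial g$, and~\eqref{eq:proj} yields
\[
 F_\circ=\tfrac14\,\partial\fU+\tfrac1{n-2}\bigl(2\,\sU\,\partial g-g\,\partial\sU\bigr)-\tfrac{2|U|^2}{n^2-4}\,g\,\partial g\,.
\]
By~\eqref{eq:A}, the form $\frac34A\,\partial g$ is $-\frac3{n-2}\,\sU\,\partial g$ plus a constant multiple of $g\,\partial g$. Therefore
\begin{equation}\label{eq:key}
 F_\circ+\tfrac34A\,\partial g=\partial\Bigl(\tfrac14\,\fU-\tfrac1{n-2}\,g\,\sU+c\,g^2\Bigr)
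\end{equation}
with $c$ independent of $x$.

Now put $E=\nabla^gU-F_\circ$, so that~\eqref{eq:DU} reads $E=0$. By~\eqref{eq:key}, Equation~\eqref{eq:G2} says that $E$ is closed, that is, totally symmetric. Since $F_\circ(x;x)\equiv\fU(x)$ modulo $g$, Equation~\eqref{eq:H} says that the symmetric trace-free part $\bigl(E(x;x)\bigr)_\circ$ of $E$ vanishes. Both statements hold if $E=0$. Conversely, $E$ is trace-free in its first three arguments. If it is totally symmetric, it therefore equals its symmetric trace-free part, and~\eqref{eq:H} gives $E=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}

By Lemma~\ref{lem:std} we may assume $u=0$ when proving existence and abundance. Proposition~\ref{prop:key} gives~\eqref{eq:G1} and~\eqref{eq:G2}, so the triple is realised by Theorem~\ref{thm:radon}. The proposition also gives~\eqref{eq:H}, so the normalisation is abundant. Uniqueness, in any scale, is part of Theorem~\ref{thm:radon}.\qed

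\subsection{Proof of Theorem~\ref{thm:2}}

We saw in Section~\ref{sec:relative} that $u$ is exact, and by Lemma~\ref{lem:std} we may assume $u=0$. By Theorem~\ref{thm:radon}, statement~(ii) of Proposition~\ref{prop:key} holds. Hence so do~\eqref{eq:DU} and~\eqref{eq:W}, while~\eqref{eq:Du} is a hypothesis. The Weyl--Schouten theorem shows that $g$ is conformally flat, directly if $n\geq4$ and by the next lemma if $n=3$.\qed

\begin{lem}\label{lem:cotton}
For an abundant normalisation with $n=3$ and $u=0$, the Cotton tensor of $g$ vanishes.
\end{lem}
\begin{proof}
Let $(e_i)$ be an orthonormal basis of the complexified tangent space, and put $U_i=U_{e_i}$ and $v=\sum_iU_i\hat Ne_i$. For self-adjoint endomorphisms $T,T'$ one has
\[
 T(X\wedge Y)+(X\wedge Y)T=TX\wedge Y+X\wedge TY\,,\qquad\sum_iTe_i\wedge T'e_i=[T,T']\,.
\]
Together with $\hat\sU=\sum_iU_i^2$, $\sum_iU_ie_i=0$ and $[U,U]=N\wedge g$, these rules give
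\[
 [\hat\sU,U_X]=\sum_i\bigl(U_i[U_i,U_X]+[U_i,U_X]U_i\bigr)=v\wedge X+[\hat N,U_X]\,.
\]
By~\eqref{eq:A} this means $[\hat A,U_X]=-2\,v\wedge X$. The right side of~\eqref{eq:Cod} is therefore
\[
 [\hat A,U_X]Y-[\hat A,U_Y]X=2g(v,Y)X-2g(v,X)Y\,.
\]
Since $A\equiv4\Sch^g$ modulo $g$, Equation~\eqref{eq:Cod} shows that the Cotton tensor has the form $\alpha(X)Y-\alpha(Y)X$ for a $1$-form $\alpha$. It is trace-free by the contracted Bianchi identity, so $\alpha=0$.
\end{proof}

\begin{rmk}[the curvature criterion]\label{rmk:literal}
In~\cite{CV}, condition~\eqref{eq:W} is first phrased as the requirement that the curvature of $\nabla^g-\hat S$ be the product of its Schouten tensor with $g$, and it is then replaced by~\eqref{eq:W}. By~\eqref{eq:R}, the two agree if one takes the skew-adjoint part of that curvature. Applied to the full curvature, the requirement would say in addition that $\nabla^gS$ is totally symmetric. Theorem~\ref{thm:1} would then hold a fortiori, but Theorem~\ref{thm:2} would be false.

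Indeed, let $g$ be flat and indefinite, and let $\ell\neq0$ be a parallel null covector. The triple $(g,\ell^3,0)$ trivially satisfies Definition~\ref{def:mfd}, so each rescaling $(g',U',u')$ of it is realised by an abundant normalisation. By~\eqref{eq:LC},
\[
 e^{-2\psi}\,\nabla^{g'}U'=\tfrac32\,\ell(\grad\psi)\,\ell^2\,\partial g-\partial(\ell^3\,d\psi)\,,
\]
and this form is not closed where $\ell(\grad\psi)\neq0$.
\end{rmk}

\section{Conformal equivalence}\label{sec:conf}

Let $\Omega$ be a nowhere vanishing function. Following~\cite{CV}, two abundant manifolds are \emph{conformally equivalent} with factor $\Omega$ if $g'=\Omega^2g$, $\hat S'=\hat S$ and $t'=t-3\ln|\Omega|$. Two co-normalisations of the same immersion are \emph{conformally equivalent} if $\Xi'=\Omega^2\Xi$.

\begin{thm}[Cort\'es--Vollmer]\label{thm:conf}
Let $M$ be simply connected, $n\geq3$.
\begin{enumerate}[label=(\roman*)]
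 \item If two abundant manifolds are conformally equivalent with factor $\Omega$, and $(f,\Xi)$ corresponds to the first, then $(f,\Omega^2\Xi)$ corresponds to the second.
 \item If $(f,\Xi)$ is abundant, then so is $(f,\Omega^2\Xi)$. The corresponding abundant manifolds are conformally equivalent, for a suitable choice of the additive constant in $t'$.
\end{enumerate}
\end{thm}
\begin{proof}
On both sides, conformal equivalence rescales the triple by $\psi=\ln|\Omega|$. For manifolds this is the definition, and for co-normalisations it is Lemma~\ref{lem:rescale}. A triple and its rescaling have a common standard scale, so abundance is preserved by Lemma~\ref{lem:std}.
\end{proof}

\section{The correspondence in dimension 2}\label{sec:2D}

For surfaces the Gauss equation only determines $A$, and the Codazzi equation is the condition that matters. Let $K=\frac12\Scal^g$, and let $\iota_W$ insert $W$ into one argument of a symmetric tensor. For a triple $(g,U,u)$ and a symmetric $2$-tensor $B$, put $U[B](X)=\tr(U_X\hat B)$ and
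\[
 \chi=\Div U+2\iota_{\hat u}U\,,\qquad\tau=\bigl(2\nabla^gu-6\iota_{\hat u}U+\chi-8u^2\bigr)_\circ\,.
\]
The definitions of~\cite[\S5]{CV} then read as follows. The tensor $\mathsf X$ used there is $3\chi$, and~\eqref{eq:2c} is the requirement that the expression given there for $\tau$ be trace-free.

\begin{defn}\label{def:mfd2}
Let $g$ be a metric on a surface $M$, $S$ a trace-free symmetric cubic and $t$ a function. Then $(M,g,S,t)$ is an \emph{abundant manifold} if $U=\frac13S$ and $u=\frac13dt$ satisfy
\begin{subequations}
\begin{align}
 \nabla^g_WU&=\bigl(-2u(W)U+6u\,\iota_WU+\chi\,\iota_Wg\bigr)_\circ\,,\label{eq:2a}\\
 \nabla^g_W\chi&=3|U|^2\iota_WU+4\,\iota_W\bigl((\chi u)_\circ\bigr)+4\bigl(U[\chi]\,\iota_Wg\bigr)_\circ\,,\label{eq:2b}\\
 \Div u&=K+|U|^2\,,\label{eq:2c}\\
 \Div\tau+3U[\tau]&=9U[\chi]-6\iota_{\hat u}\chi-12\iota_{\hat u}\iota_{\hat u}U-15|U|^2u+dK-6Ku\,.\label{eq:2d}
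\end{align}
\end{subequations}
\end{defn}

\begin{defn}\label{def:hyp2}
A relative normalisation of a surface, realising $(g,U,u)$, is \emph{abundant} if~\eqref{eq:2c} holds and
\begin{subequations}
\begin{align}
 \bigl((\nabla^g_xU)(x)-4U(x)u(x)\bigr)_\circ&=0\,,\label{eq:2Ha}\\
 \bigl((\nabla^g_x\chi)(x)-4\chi(x)u(x)\bigr)_\circ&=3|U|^2U(x)\,.\label{eq:2Hb}
\end{align}
\end{subequations}
\end{defn}

\begin{thm}[Cort\'es--Vollmer]\label{thm:2D}
With Definitions~\ref{def:mfd2} and~\ref{def:hyp2}, Theorems~\ref{thm:1} and~\ref{thm:2} hold for $n=2$.\footnote{The cubic is $C=-\frac12\nabla g$, as in higher dimensions. The minus sign is missing in~\cite[Theorem~5(ii)]{CV}.}
\end{thm}

We work in a local null frame $e_\pm$ with $g(e_+,e_-)=1$, which is complex if $g$ is definite. Indices refer to this frame, and a semicolon marks components of $\nabla^g$-derivatives. Each equation in components is understood together with its mirror image under $+\leftrightarrow-$. A symmetric tensor is trace-free exactly when its mixed components vanish, and $Q_\circ(e_\pm)=Q(e_\pm)$. With $a=U_{+++}$ and $b=U_{---}$ we have
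\[
 |U|^2=2ab\,,\qquad\chi_{++}=a_{;-}+2au_-\,,\qquad U[B]_+=aB_{--}\,.
\]
Equation~\eqref{eq:2Ha} reads $a_{;+}=4au_+$. Thus~\eqref{eq:2Ha} and~\eqref{eq:2c} give
\begin{equation}\label{eq:aux}
 (ab)_{;+}=a\chi_{--}+2abu_+\,,\qquad2u_{+;-}=K+2ab\,.
\end{equation}

\begin{lem}\label{lem:2D}
The equations of Definition~\ref{def:mfd2} are equivalent to those of Definition~\ref{def:hyp2} together with $\Div\chi=4U[\chi]$, that is,
\begin{equation}\label{eq:divchi}
 \chi_{++;-}=4a\chi_{--}\,.
\end{equation}
\end{lem}
\begin{proof}
Both sides of~\eqref{eq:2a} and~\eqref{eq:2b} are trace-free, so it suffices to evaluate them at $x=e_+$. For $W=e_+$ they become~\eqref{eq:2Ha} and~\eqref{eq:2Hb}. For $W=e_-$ they become the definition of $\chi$ and~\eqref{eq:divchi}.

It remains to see that~\eqref{eq:2d} follows from the other equations. Differentiate the four terms of $\tau_{++}=2u_{+;+}-6au_-+\chi_{++}-8u_+^2$, using~\eqref{eq:aux}, \eqref{eq:divchi} and the Ricci identity $u_{+;+-}=u_{+;-+}+Ku_+$. This gives
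\begin{align*}
 \tau_{++;-}&=(K_{;+}+2Ku_++2a\chi_{--}+4abu_+)-6(\chi_{++}u_--2au_-^2+au_{-;-})\\
 &\qquad+4a\chi_{--}-8u_+(K+2ab)\,.
\end{align*}
Adding $3a\tau_{--}=6au_{-;-}-18abu_++3a\chi_{--}-24au_-^2$, we obtain
\[
 \tau_{++;-}+3a\tau_{--}=9a\chi_{--}-6\chi_{++}u_--12au_-^2-30abu_++K_{;+}-6Ku_+\,,
\]
which is~\eqref{eq:2d}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2D}]
Uniqueness of the normalisation and exactness of $u$ were shown in Section~\ref{sec:prelim}. By Lemma~\ref{lem:2D}, it therefore suffices to prove that a triple satisfying~\eqref{eq:2c} and~\eqref{eq:2Ha} is realisable if and only if~\eqref{eq:divchi} holds.

We first pass to the standard scale. By~\eqref{eq:LC}, the tensor $\nabla^{g_0}-\nabla^g$ maps $(e_+,e_+)$ to $2u_+e_+$ and $(e_-,e_+)$ to $0$. Hence
\[
 (\nabla^{g_0}U_0)(e_+;e_+)=e^{2\varphi}(a_{;+}-4au_+)\,,\qquad(\nabla^{g_0}U_0)(e_+;e_-)=e^{2\varphi}\chi_{++}\,.
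\]
So the condition~\eqref{eq:2Ha} and the tensor $\chi$ are unchanged, and both sides of $\Div\chi=4U[\chi]$ are multiplied by $e^{-2\varphi}$. Condition~\eqref{eq:2c} is unchanged because $K$ becomes $e^{-2\varphi}(K-\Div u)$ and $|U|^2$ becomes $e^{-2\varphi}|U|^2$. By Lemma~\ref{lem:rescale} we may thus assume $u=0$.

Now~\eqref{eq:aux} gives $K=-2ab$ and $(ab)_{;+}=a\chi_{--}$. On a surface, \eqref{eq:G1} is equivalent to its Ricci contraction, which is $A_{+-}=K-ab=-3ab$. With $x=ye_++ze_-$, Equation~\eqref{eq:G2} reads
\[
 (\chi_{++}+A_{++})\,y^2-(\chi_{--}+A_{--})\,z^2=0\,.
\]
These two equations therefore have the unique solution $A=-\frac32|U|^2g-\chi$. Equation~\eqref{eq:Cod} reads $A_{++;-}-A_{+-;+}=aA_{--}$, that is,
\[
 -\chi_{++;-}+3a\chi_{--}=-a\chi_{--}\,.
\]
This is~\eqref{eq:divchi}, and Theorem~\ref{thm:radon} completes the proof.
\end{proof}

\begin{thebibliography}{KSV24b}

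\bibitem[AV24]{AV}
J.~Armstrong and A.~Vollmer, \emph{Abundant superintegrable systems and Hessian structures}, arXiv:2410.05009.

\bibitem[CV25]{CV}
V.~Cort\'es and A.~Vollmer, \emph{Affine hypersurfaces and superintegrable systems}, arXiv:2504.05200.

\bibitem[DNV90]{DNV}
F.~Dillen, K.~Nomizu and L.~Vrancken, \emph{Conjugate connections and Radon's theorem in affine differential geometry}, Monatsh. Math. \textbf{109} (1990), 221--235.

\bibitem[Eis26]{Eis}
L.~P.~Eisenhart, \emph{Riemannian Geometry}, Princeton University Press, 1926.

\bibitem[KSV23]{KSV1}
J.~Kress, K.~Sch\"obel and A.~Vollmer, \emph{An algebraic geometric foundation for a classification of second-order superintegrable systems in arbitrary dimension}, J. Geom. Anal. \textbf{33} (2023); arXiv:1911.11925.

\bibitem[KSV24a]{KSV2}
J.~Kress, K.~Sch\"obel and A.~Vollmer, \emph{Algebraic conditions for conformal superintegrability in arbitrary dimension}, Comm. Math. Phys. \textbf{405} (2024); arXiv:2006.15696.

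\bibitem[KSV24b]{KSV3}
J.~Kress, K.~Sch\"obel and A.~Vollmer, \emph{Superintegrable systems on conformal surfaces}, arXiv:2403.09191.

\bibitem[NS94]{NS}
K.~Nomizu and T.~Sasaki, \emph{Affine Differential Geometry}, Cambridge University Press, 1994.

\bibitem[SSV91]{SSV}
U.~Simon, A.~Schwenk-Schellschmidt and H.~Viesel, \emph{Introduction to the Affine Differential Geometry of Hypersurfaces}, Science University of Tokyo, 1991.

\bibitem[Vol24]{V1}
A.~Vollmer, \emph{Second-order superintegrable systems and Weylian geometry}, arXiv:2411.00569.

\bibitem[Vol26]{V2}
A.~Vollmer, \emph{Second-order superintegrable systems from semi-simple and nilpotent Frobenius structures}, arXiv:2601.01978.

\end{thebibliography}

\end{document}
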